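\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ordRes}{ordRes}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\CPA}{CPA}
\DeclareMathOperator{\GL}{GL}
\newcommand{\pberk}{\mathbf{P}^1_K}
\newcommand{\hberk}{\mathbf{H}^1_K}
\newcommand{\aberk}{\mathbf{A}^1_K}
\newcommand{\zetaG}{\zeta_{\mathrm G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A Short Proof of the Equidistribution of the Crucial Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a rational map of degree $d\geq 2$ over a complete, algebraically closed non-Archimedean field. Jacobs proved that Rumely's crucial measures $\nu_{\phi^n}$ converge to the canonical measure of $\phi$, with error $O(d^{-n})$. We give a short proof that starts from the definition of the weights and uses none of the structure theory of fixed points. The total weight of a disc is the positive part of the slope of an explicit piecewise affine function, and this function stays close to a multiple of the canonical height. The same comparison gives Jacobs's theorem on the convergence of the resultant functions.
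\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, of any characteristic, that is complete for a nontrivial non-Archimedean absolute value. Fix $\phi\in K(z)$ of degree $d\geq 2$. Write $\pberk$ for the Berkovich projective line and $\hberk=\pberk\setminus\PP^1(K)$.

Rumely \cite{Ru1,Ru2} attached two objects to $\phi$. One is a function $\ordRes_\phi$ on $\hberk$, which records the resultants of the conjugates of $\phi$. The other is the \emph{crucial measure}
\[
\nu_\phi=\frac1{d-1}\sum_{x\in\hberk}w_\phi(x)\,\delta_x\ ,
\]
whose integer weights are defined by the reductions of $\phi$ and the position of its classical fixed points (Definition~\ref{def:weight} below). Jacobs \cite[Theorems 1 and 2]{Ja} found the limits of both objects under iteration, in terms of the canonical measure $\mu_\phi$ and its Arakelov-Green's function $g_\phi$.

\begin{thm}[Jacobs]\label{thm:fn}
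The functions $\frac{1}{d^{2n}-d^n}\ordRes_{\phi^n}(x)$ tend to $g_\phi(x,x)$, uniformly on bounded subsets of $\hberk$.
\end{thm}

\begin{thm}[Jacobs]\label{thm:wk}
As $n\to\infty$, $\nu_{\phi^n}\to\mu_\phi$ weakly on $\pberk$.
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{thm:wk}; Theorem~\ref{thm:fn} is obtained along the way. We prove both in explicit form, as Theorems~\ref{thm:fnexp} and~\ref{thm:wkexp}, and these contain the quantitative statements \cite[Theorems 4 and 5]{Ja}. We do not revisit Jacobs's applications to minimal resultant loci.

The proof rests on one function. Choose coordinates so that $\phi(\infty)=\infty$, write $\phi=F/G$, and put
\[
L(x)=\log\max\left(\frac{|F-zG|_x}{\diam(x)},\ |G|_x\right).
\]
We show that \emph{the total weight of a closed disc is the positive part of the slope of $L$ as the disc grows} (Proposition~\ref{prop:disc}). That slope is never below $-1$, so $L$ differs from a potential of $(d-1)\nu_\phi$ by a $1$-Lipschitz function. On the other hand, the ultrametric inequality shows that the function $L$ of $\phi^n$ differs from $d^n-1$ times a potential of $\mu_\phi$ by an amount that is locally bounded independently of $n$ (Proposition~\ref{prop:height}). Dividing by $d^n-1$ finishes the proof.

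Earlier proofs pass through the tree $\Gamma_{\mathrm{FR}}$ spanned by the classical fixed points and the repelling type II fixed points. Jacobs starts from Rumely's formula for the Laplacian of $\ordRes_\phi$ on this tree \cite[Corollary 6.5]{Ru2}. He then computes the Laplacian off the tree, using Rumely's identification and persistence lemmas. The simplest proof we know of is Okuyama's \cite[Theorem 6]{Ok}, based on a global geometric formula for $\ordRes_\phi$. It removes the persistence lemma. It still needs Rumely's tree intersection theorem, the three identification lemmas, and a case-by-case computation off $\Gamma_{\mathrm{FR}}$ \cite[Theorem 4]{Ok}. Here a single computation with polynomials over the residue field replaces all of this. It treats repelling and indifferent points alike, and the tree $\Gamma_{\mathrm{FR}}$ never appears. Even the weight formula $\sum_x w_\phi(x)=d-1$ is proved rather than assumed.

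Several ingredients have earlier sources. The function $L$ is a form of the coefficient term in Rumely's expression for $\ordRes_\phi$ in \cite{Ru1}. Its comparison with the canonical height is the idea of \cite[Section 3]{Ja}, and the final integration by parts is also as in \cite{Ja}. Factoring the reduced fixed point polynomial is the device behind \cite[Lemmas 2.1 and 2.2]{Ru2}. The relation between slopes and masses on $\Gamma_{\mathrm{FR}}$ is due to Rumely, and Proposition~\ref{prop:disc} could be assembled from \cite[Theorems 3 and 4]{Ok}. Our contribution is its direct proof, and the observation that it makes any analysis off $\Gamma_{\mathrm{FR}}$ unnecessary. In related work, Faber and Patra derive the weight formula from the structure of the fixed locus \cite{FP1} and extend it to compressive domains \cite{FP2}. Bottiglione \cite{Bo} proves equidistribution for a different family of measures by integrating their distribution functions.

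\subsection{Outline of the Paper}
Section~\ref{sect:not} lists the definitions and standard facts that we use. Section~\ref{sect:fn} compares $L$ with the canonical height and deduces Theorem~\ref{thm:fn}. Section~\ref{sect:wk} computes the weight of a disc, proves Theorem~\ref{thm:wk}, and ends with an example.

\section{Conventions and Notation}\label{sect:not}

Our general reference is \cite{BR}. Let $\OO$ be the valuation ring of $K$ and $k$ its residue field; a tilde denotes reduction. Logarithms are normalized so that $\ord=-\log|\cdot|$, and $t^+=\max(t,0)$.

\subsection{The Berkovich Line}\label{ssect:berk}
A point $x\in\aberk$ is a multiplicative seminorm $|\cdot|_x$ on $K[z]$. The closed disc with center $a$ and radius $r$ gives the point $\zeta_{a,r}$, with $\diam(\zeta_{a,r})=r$, and $\zetaG=\zeta_{0,1}$. Inclusion of discs extends to a partial order $\preceq$ on $\pberk$, with largest element $\infty$ and joins $x\vee y$. For $x\in\hberk$, the path metric $\rho$ satisfies
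\begin{equation}\label{eq:rho}
\rho(x,\zetaG)=2\log\max(1,|z|_x)-\log\diam(x)\ ,\qquad\text{and}\qquad \diam(x)\le |z|_x\ .
\end{equation}
On an ascending segment, $\log\diam$ is an arclength parameter. \emph{All slopes are taken with respect to this parameter}, that is, moving towards $\infty$. We write $u'(x)$ for the slope of a function $u$ just above $x$.

If $P=c\prod(z-a_i)\neq0$, then $|P|_{\zeta_{a,r}}=|c|\prod\max(r,|a-a_i|)$. Hence $\log|P|$ is piecewise affine on each ray $(a,\infty)$, with finitely many pieces, and its slope counts the zeros of $P$ in the disc. The directions at $\zetaG$ are indexed by $\PP^1(k)=k\cup\{\infty\}$. If $P\in\OO[z]$ and $\tilde P\ne0$, then $P$ has $\ord_\alpha\tilde P$ zeros in the direction $\alpha\in k$. Thus $\log|P|$ has slope $\ord_\alpha\tilde P$ just below $\zetaG$ in that direction, and slope $\deg\tilde P$ just above $\zetaG$.

\subsection{Resultants, Reductions and Weights}
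A lift $\Phi=[F,G]$ of $\phi$ is a pair of coprime forms of degree $d$ representing $\phi$. We also write $F,G$ for the polynomials $F(z,1),G(z,1)$. The lift is \emph{normalized} if its largest coefficient has absolute value $1$. In that case $\ordRes(\phi):=\ord\Res(\Phi)\geq0$, and the reduction of $\phi$ is $\tilde\phi=\tilde F/\tilde G$, which is the constant $\infty$ if $\tilde G=0$. Put
\[
C_\phi=\frac{\ordRes(\phi)}{d-1}\ .
\]
For pairs $\Phi,\Psi$ of degrees $d,e$, and $c\in K^\times$, one has (see \cite[Exercise 2.12]{Si})
\begin{equation}\label{eq:res}
\Res(\Phi\circ\Psi)=\Res(\Phi)^{e}\Res(\Psi)^{d^2},\qquad \Res(c\Phi)=c^{2d}\Res(\Phi)\ .
\end{equation}

Let $x=\gamma(\zetaG)$ be a type II point, with $\gamma\in\GL_2(K)$, and let $\phi^\gamma=\gamma^{-1}\circ\phi\circ\gamma$. By definition $\ordRes_\phi(x)=\ordRes(\phi^\gamma)$, and this function extends continuously to $(\hberk,\rho)$ \cite{Ru1}. The reduction $\tilde\phi_x$ of $\phi^\gamma$ acts on the directions at $x$. It is nonconstant exactly when $\phi(x)=x$, and it is then the tangent map of $\phi$ at $x$, of degree equal to the local degree \cite[Chapter 9]{BR}.

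\begin{defn}[{Rumely \cite[Definition 8]{Ru2}}]\label{def:weight}
Call a direction at a type II point $x$ \emph{occupied} if it contains a classical fixed point of $\phi$. Let $v(x)$ be the number of occupied directions, and $N(x)$ the number of occupied directions that $\tilde\phi_x$ does not fix. Then
\[
w_\phi(x)=\begin{cases}\deg\tilde\phi_x-1+N(x)&\text{if $\tilde\phi_x$ is nonconstant,}\\ (v(x)-2)^+&\text{if $\tilde\phi_x$ is constant.}\end{cases}
\]
Points of the other types have weight $0$.
\end{defn}

\subsection{Laplacians}
For a finite subtree $\Gamma\subseteq\hberk$, let $r_\Gamma$ be the retraction onto $\Gamma$, and $\CPA(\Gamma)$ the space of continuous piecewise affine functions on $\Gamma$. The functions $f\circ r_\Gamma$, as $\Gamma$ and $f\in\CPA(\Gamma)$ vary, are uniformly dense in $\mathcal C(\pberk)$ \cite[Proposition 5.4]{BR}. We use two properties of the Laplacian \cite[Chapters 3 and 5]{BR}. For $y\in\hberk$, $f\in\CPA(\Gamma)$, and $V$ of bounded differential variation on $\pberk$,
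\begin{equation}\label{eq:lap}
\Delta\log\diam(\,\cdot\vee y)=\delta_\infty-\delta_y\ ,\qquad
\int_{\pberk} f\circ r_\Gamma\ d\Delta V=\int_\Gamma V\,d\Delta_\Gamma f\ .
\end{equation}

\subsection{Heights and Arakelov-Green's Functions}
Let $\Phi$ be a normalized lift, with iterates $\Phi^n=[F_n,G_n]$, and set
\[
\ell_n(x)=\log\max(|F_n|_x,|G_n|_x)\ ,\qquad\text{so that}\qquad \ell_0(x)=\log\max(1,|z|_x)\ .
\]
The canonical height is $h=\lim d^{-n}\ell_n$. By \cite[Section 10.1 and Theorem 10.21]{BR},
\begin{equation}\label{eq:green}
\Delta h=\delta_\infty-\mu_\phi\ ,\qquad g_\phi(x,x)=2h(x)-\log\diam(x)+\frac{\ordRes(\phi)}{d^2-d}\ .
\end{equation}
In the maximum norm on $K^2$ we have $|\Res(\Phi)|\,\|\xi\|^d\le\|\Phi(\xi)\|\le\|\xi\|^d$ \cite[Lemma 10.1]{BR}. So $0\le d\ell_n-\ell_{n+1}\le\ordRes(\phi)$ on $K$, and by density on $\aberk$. Summing a geometric series gives
\begin{equation}\label{eq:tele}
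0\le \ell_n-d^nh\le C_\phi\qquad(n\ge0)\ .
\end{equation}

The group $\GL_2(\OO)$ is transitive on $\PP^1(K)$ and preserves $\zetaG$, $\rho$ and $C_\phi$. All the statements we prove are therefore unaffected by conjugating $\phi$ in this group. \emph{From now on we assume that $\phi(\infty)=\infty$}, so that $\deg F=d>\deg G$.

\section{Convergence of the Resultant Functions}\label{sect:fn}

Theorem~\ref{thm:fn} is contained in the following estimate.

\begin{thm}\label{thm:fnexp}
For all $n\geq1$ and $x\in\hberk$,
\[
-\frac{2C_\phi}{d^n-1}\ \le\ \frac{\ordRes_{\phi^n}(x)}{d^{2n}-d^n}-g_\phi(x,x)\ \le\ \frac{2\big(C_\phi+\rho(x,\zetaG)\big)}{d^n-1}\ .
\]
\end{thm}

\subsection{The Function $L$}
For any lift $\Phi=[F,G]$, normalized or not, let $H=F-zG$. Its zeros are the classical fixed points of $\phi$ other than $\infty$, and it has no zero in common with $G$. On $\hberk$ define
\[
L_\Phi(x)=\log\max\left(\frac{|H|_x}{\diam(x)},\ |G|_x\right).
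\]
Scaling $\Phi$ adds a constant to $L_\Phi$. Since $\max(|H|_{\zetaG},|G|_{\zetaG})=\max(|F|_{\zetaG},|G|_{\zetaG})$, the value $L_\Phi(\zetaG)$ is the logarithm of the size of the largest coefficient of $\Phi$.

Let $\gamma=\left(\begin{smallmatrix}b&a\\0&1\end{smallmatrix}\right)$, so that $\gamma(z)=bz+a$. Passing to $\Phi^\gamma=\gamma^{-1}\circ\Phi\circ\gamma$ replaces $(H,G)$ by $(b^{-1}H\circ\gamma,\ G\circ\gamma)$. As $\gamma$ multiplies diameters by $|b|$, we get
\begin{equation}\label{eq:equiv}
L_{\Phi^\gamma}=L_\Phi\circ\gamma\ .
\end{equation}

\subsection{Comparison with the Canonical Height}
Fix a normalized lift $\Phi$ and write $L_n=L_{\Phi^n}$.

\begin{prop}\label{prop:height}
For all $n\ge1$ and $x\in\hberk$,
\[
-C_\phi\ \le\ L_n(x)-(d^n-1)h(x)\ \le\ C_\phi+\rho(x,\zetaG)\ .
\]
\end{prop}

\begin{proof}
Put $H_n=F_n-zG_n$, $m=\max(1,|z|_x)$ and $r=\diam(x)\le m$. The ultrametric inequality gives
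\[
\frac1m\max(|F_n|_x,|G_n|_x)\ \le\ \max\left(\frac{|H_n|_x}{r},\ |G_n|_x\right)\ \le\ \frac mr\max(|F_n|_x,|G_n|_x)\ .
\]
By \eqref{eq:rho}, this says that $0\le L_n-\ell_n+\ell_0\le\rho(x,\zetaG)$ at $x$. Now apply \eqref{eq:tele} to the last two terms of
\[
L_n-(d^n-1)h=(L_n-\ell_n+\ell_0)+(\ell_n-d^nh)-(\ell_0-h)\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fnexp}]
By continuity we may assume that $x=\gamma(\zetaG)$, with $\gamma(z)=bz+a$. Let $D=d^n$. From \eqref{eq:res} and induction on $n$,
\[
\Res\big((\Phi^n)^\gamma\big)=b^{D^2-D}\Res(\Phi^n)=b^{D^2-D}\Res(\Phi)^{(D^2-D)/(d^2-d)}\ .
\]
By \eqref{eq:equiv}, we normalize $(\Phi^n)^\gamma$ by dividing it by a scalar $c$ with $\log|c|=L_n(x)$. This adds $2DL_n(x)$ to the order of the resultant. Hence, using \eqref{eq:green},
\[
\frac{\ordRes_{\phi^n}(x)}{D^2-D}=\frac{\ordRes(\phi)}{d^2-d}-\log\diam(x)+\frac{2L_n(x)}{D-1}
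=g_\phi(x,x)+\frac{2\big(L_n(x)-(D-1)h(x)\big)}{D-1}\ ,
\]
and Proposition~\ref{prop:height} applies.
\end{proof}

\section{Weak Convergence of the Crucial Measures}\label{sect:wk}

We deduce Theorem~\ref{thm:wk} from the following estimate.

\begin{thm}\label{thm:wkexp}
Let $\Gamma\subseteq\hberk$ be a finite subtree, and let $R_\Gamma=\max_{x\in\Gamma}\rho(x,\zetaG)$. For all $f\in\CPA(\Gamma)$ and $n\geq1$,
\[
\left|\int_{\pberk}f\circ r_\Gamma\ d(\mu_\phi-\nu_{\phi^n})\right|\ \le\ \frac{C_\phi+2R_\Gamma}{d^n-1}\,|\Delta_\Gamma f|(\Gamma)\ .
\]
\end{thm}

Since $C_\phi+2R_\Gamma\le4\max(C_\phi,R_\Gamma)$, this implies \cite[Theorem 5]{Ja}, without the term in $\max|f|$ that appears there.

\subsection{Weights and Slopes}
In this subsection and the next, $\Phi$ is any lift of $\phi$ and $L=L_\Phi$. The results will be applied to $\phi^n$ and $\Phi^n$.

On each ray $(a,\infty)$, the function $L$ has finitely many affine pieces. Each has the form $\log|c|+j\log r$, with $c\in K^\times$ and $j\ge-1$ an integer. As $|K^\times|$ is divisible, the breaks occur at type II points.

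\begin{lemma}\label{lem:local}
Let $x$ be a type II point. Let $s_\infty$ be the slope of $L$ just above $x$, and let $s_\alpha$, for $\alpha\in k$, be its slopes just below $x$ in the remaining directions. Then
\[
w_\phi(x)=s_\infty^+-\sum_{\alpha\in k}s_\alpha^+\ .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} and scaling, we may assume that $x=\zetaG$ and that $\Phi$ is normalized. Then $\tilde H$ and $\tilde G$ are not both zero. A polynomial with zero reduction does not contribute to the maximum defining $L$ near $\zetaG$. So, with $\deg0=-\infty$ and $\ord_\alpha0=+\infty$, Section~\ref{ssect:berk} gives
\[
s_\infty=\max(\deg\tilde H-1,\ \deg\tilde G)\ ,\qquad s_\alpha=\min(\ord_\alpha\tilde H-1,\ \ord_\alpha\tilde G)\ .
\]
Write $\tilde H=AP$ and $\tilde G=AQ$, with $P,Q\in k[z]$ coprime. Then $\tilde\phi=(P+zQ)/Q$ in lowest terms, and $\alpha\in k$ is fixed by $\tilde\phi$ if and only if $P(\alpha)=0$. Let $\varepsilon_\alpha=1$ if the direction $\alpha\in\PP^1(k)$ is occupied and not fixed by $\tilde\phi$, and $\varepsilon_\alpha=0$ otherwise. Thus $N(x)=\sum_{\alpha\in\PP^1(k)}\varepsilon_\alpha$.

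Let $\alpha\in k$. If $P(\alpha)=0$, then $Q(\alpha)\neq0$, so $s_\alpha=\ord_\alpha A$. If $P(\alpha)\ne0$, then $s_\alpha=\ord_\alpha A-1$, and $\alpha$ is occupied exactly when $\tilde H(\alpha)=0$, that is, when $A(\alpha)=0$. In both cases
\[
s_\alpha^+=\ord_\alpha A-\varepsilon_\alpha\ .
\]
The direction $\infty$ is always occupied, and it is fixed exactly when $\deg(P+zQ)>\deg Q$. Therefore
\[
s_\infty=\deg A+\max\big(\deg(P+zQ)-1,\ \deg Q\big)=\deg A+\deg\tilde\phi-1+\varepsilon_\infty\ .
\]
Subtracting, we find
\begin{equation}\label{eq:local}
s_\infty-\sum_{\alpha\in k}s_\alpha^+=\deg\tilde\phi-1+N(x)\ .
\end{equation}

If $\tilde\phi$ is nonconstant, the right side is $w_\phi(x)\ge0$. Then $s_\infty\geq0$, and the lemma follows. Suppose instead that $\tilde\phi$ is a constant $\beta$. The direction $\beta$ is occupied: either $\beta=\infty$, or $\tilde H=(\beta-z)\tilde G$ is nonzero and vanishes at $\beta$. So the right side of \eqref{eq:local} is $v(x)-2$, and if $v(x)\ge2$ we conclude as before. If $v(x)=1$, then $\beta=\infty$, so $\tilde G=0$, and $\tilde H$ has no zeros. All the slopes then equal $-1$, and both sides of the asserted formula vanish.
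\end{proof}

\subsection{The Weight of a Disc}

\begin{prop}\label{prop:disc}
Only finitely many points have nonzero weight, and for every $x=\zeta_{a,r}\in\hberk$,
\[
\sum_{y\preceq x}w_\phi(y)=L'(x)^+\ .
\]
In particular, $\sum_y w_\phi(y)=d-1$.
\end{prop}

\begin{proof}
Let $T$ be the union of the finitely many rays $(b,\infty)$, where $b$ is $a$ or a zero of $GH$. Off $T$, the functions $|G|$ and $|H|$ are locally constant along segments, so the slope of $L$ is $0$ or $-1$. By Lemma~\ref{lem:local}, points off $T$ have weight $0$, and directions leaving $T$ contribute nothing to the weight of a point of $T$.

On $T$, the function $(L')^+$ is a step function. It vanishes near the lower end of each ray $(b,\infty)$, because the slope there is $\min(\ord_bH-1,\ord_bG)\le0$. For every $y\in T$,
\[
w_\phi(y)=\big(\text{its value just above $y$}\big)-\big(\text{the sum of its values on the branches of $T$ just below $y$}\big).
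\]
At type II points this is Lemma~\ref{lem:local}, and at other points both sides are $0$. So $w_\phi$ vanishes outside the finitely many branch points of $T$ and breaks of $L$ on $T$. When we sum over $y\preceq x$, the right side telescopes to the value just above $x$.

For large $r$ the slope of $L$ is $\max(\deg H-1,\deg G)=\max(\deg F-1,\deg G)=d-1$, which gives the last assertion.
\end{proof}

\subsection{Proof of Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:wkexp}]
Define
\[
U_n(x)=c_n+\sum_y w_{\phi^n}(y)\log\diam(x\vee y)\ ,
\]
with the constant $c_n$ chosen so that $U_n(\zetaG)=L_n(\zetaG)$. Just above $x$, the function $\log\diam(\,\cdot\vee y)$ has slope $1$ if $y\preceq x$, and slope $0$ otherwise. So Proposition~\ref{prop:disc} says that $U_n'=(L_n')^+$ at all points of types II and III. Since $L_n'\ge-1$, the function $U_n-L_n$ has slope $0$ or $1$ on ascending segments. It is continuous along segments and vanishes at $\zetaG$, so
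\[
|U_n(x)-L_n(x)|\le\rho(x,\zetaG)\qquad(x\in\hberk)\ .
\]
Together with Proposition~\ref{prop:height}, this shows that $V_n=U_n-(d^n-1)h$ satisfies
\[
|V_n(x)|\le C_\phi+2\rho(x,\zetaG)\ .
\]
By \eqref{eq:lap} and \eqref{eq:green}, $\Delta V_n=(d^n-1)(\mu_\phi-\nu_{\phi^n})$. The second formula in \eqref{eq:lap} now gives
\[
(d^n-1)\left|\int_{\pberk} f\circ r_\Gamma\ d(\mu_\phi-\nu_{\phi^n})\right|=\left|\int_\Gamma V_n\,d\Delta_\Gamma f\right|\le(C_\phi+2R_\Gamma)\,|\Delta_\Gamma f|(\Gamma)\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wk}]
The $\nu_{\phi^n}$ are probability measures by Proposition~\ref{prop:disc}. By Theorem~\ref{thm:wkexp}, they converge to $\mu_\phi$ against a uniformly dense set of continuous functions, hence against all of them.
\end{proof}

\subsection{An Example}
We use Proposition~\ref{prop:disc} to recover a computation from \cite[Example 1]{Ja}. Let $p$ be an odd prime and $\phi(z)=(z^p-z)/p$ over $\mathbb C_p$, so that $\mu_\phi$ is Haar measure on $\mathbb Z_p$ \cite[Example 10.120]{BR}. Take $x=\zeta_{0,r}$ with $1/p\le r<1$.

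The map $\phi$ sends the disc of $x$ bijectively onto the disc of radius $pr\ge1$ about $0$, which contains all the zeros of $\phi^{n-1}$. So $\phi^n$ has $p^{n-1}$ zeros in the disc of $x$. Also $|\phi^n|_x\geq pr>r$, so $L_n=\log|\phi^n|-\log\diam$ at such points, up to an additive constant. Hence the disc has weight $p^{n-1}-1$, while its $\mu_\phi$-mass is $1/p$. For $f=-\log\diam$ on $\Gamma=[\zeta_{0,1/p},\zetaG]$, with logarithms to base $p$, we obtain
\[
\int_{\pberk} f\circ r_\Gamma\ d(\mu_\phi-\nu_{\phi^n})=\frac1p-\frac{p^{n-1}-1}{p^n-1}=\frac{p-1}{p\,(p^n-1)}\ .
\]
Thus the order $d^{-n}$ in Theorem~\ref{thm:wkexp} cannot be improved.

\end{document}
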